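\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ml}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Vanishing thermal diffusivity limit]{Vanishing thermal diffusivity limit for viscous gases with large temperature variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier--Stokes--Fourier system for an ideal gas in $\R^3$ as the thermal diffusivity $\kappa$ tends to zero. The initial density and temperature may have arbitrarily large variations. Only the velocity and the variation of the pressure are small, independently of $\kappa$. We prove that the strong solution is global for all small $\kappa\geqslant0$, and we describe the limit uniformly for $0\leqslant t<\infty$. The velocity and the pressure converge at the rate $\kappa$. The entropy does not converge uniformly in time, but it does so at the rate $\sqrt\kappa$ after correction by a slow layer, which solves the logarithmic diffusion equation in the time $\kappa t$. Both rates are optimal.
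\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background of the Navier--Stokes--Fourier system}
Two mechanisms drive a gas back to equilibrium: viscosity and heat conduction. Viscosity alone damps the velocity and, through it, the pressure. A hot spot at rest and at constant pressure, however, can be removed only by conduction. When the Prandtl number is large, the flow therefore has two very different time scales. We give a description of the flow that is valid on both.

\medskip
\noindent\textbf{Description of the model:} The physical quantities are listed in Table \ref{T1}. The state at spatial infinity is $\rho=\theta=1$, $u=0$.
\begin{table}[ht]
\centering
\caption{Physical quantities}\label{T1}
\begin{tabular}{ll}
\toprule
Quantity & Notation\\
\midrule
Density, velocity, temperature & $\rho$, $u$, $\theta$\\
Pressure & $P=\rho\theta$\\
Ratio of specific heats & $\gamma>1$\\
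Viscosities & $\mu>0$, $2\mu+3\mu'\geqslant0$, $\nu=2\mu+\mu'$\\
Viscous stress & $\mathbb S=\mu(\nabla u+\nabla u^T)+\mu'(\dv u)I$\\
Thermal diffusivity & $\kappa\in[0,1]$\\
\bottomrule
\end{tabular}
\end{table}

\noindent With $D_t=\partial_t+u\cdot\nabla$ and $\ml L=\mu\Delta+(\mu+\mu')\nabla\dv$, the equations in $\R^3$ are
\begin{equation}\label{NSF}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\ml Lu,\\
\frac1{\gamma-1}\rho D_t\theta+P\dv u=\frac{\gamma\kappa}{\gamma-1}\Delta\theta+\mathbb S:\nabla u.
\end{cases}
\end{equation}

\noindent\textbf{Pressure and entropy variables:} Define $p$, $\phi$ and the normalized entropy $S$ by
\[
P=e^{\gamma p},\qquad \rho=e^{p-S},\qquad \theta=e^{\phi},\qquad \phi=S+(\gamma-1)p.
\]
We write $U=(p,u)$ for the acoustic variables and $W=(p,u,S)$. Then \eqref{NSF} becomes
\begin{equation}\label{Sys}
\begin{cases}
D_tp+\dv u=Q,\\
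D_tu+\gamma e^{\phi}\nabla p-e^{S-p}\ml Lu=0,\\
D_tS=Q,
\end{cases}
\qquad Q=e^{-\gamma p}\big(\kappa\Delta e^{\phi}+\Phi(\nabla u)\big),
\end{equation}
where $\Phi(\nabla u)=\frac{\gamma-1}{\gamma}\mathbb S:\nabla u$ is a quadratic form. The initial value $W_0=(U_0,S_0)$ does not depend on $\kappa$.

\subsection{Flows with weak heat conduction}
For fixed $\kappa>0$, global solutions near a constant state were constructed by Matsumura and Nishida \cite{MN}. Danchin \cite{Da} treated critical spaces, and Huang and Li \cite{HL} allowed large oscillations with small energy. In these works the smallness condition depends on $\kappa$.

For $\kappa=0$ the entropy has no dissipation. Global solutions near a constant state were obtained by Liu and Zeng \cite{LZ} on the line, and by Duan and Ma \cite{DM} in $\R^3$; see also \cite{TW,CTWZ}.

Less is known about the passage between the two theories. Alazard's estimates \cite{Al} allow large temperature variations and are uniform in $\kappa$, but they are local in time. Recently, Gonin--Joubert \cite{GJ} justified the limit $\kappa\downarrow0$ for one-dimensional periodic flows, and Matsumura and Suzuki \cite{MS} studied it for steady states.

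A description for all times was found by Chen, Ikehata and Palmieri \cite{CIP} for the linear Blackstock equation. They separate the acoustic modes from a thermal mode with damping of order $\kappa$. They then represent the thermal mode by a layer in the slow time $\kappa t$, and control the remainder by an energy with $\kappa$-dependent coefficients. Up to the normalization of the speed of sound, their characteristic equation is that of the longitudinal part of the linearization of \eqref{Sys}:
\[
\lambda^3+(\nu+\gamma\kappa)|\xi|^2\lambda^2+\gamma(1+\nu\kappa|\xi|^2)|\xi|^2\lambda+\gamma\kappa|\xi|^4=0.
\]
The singular limit in \cite{CIP} is linear, and \eqref{NSF} is not studied there.

\subsection{Main purposes of the paper}
We carry this two-time approach over to the nonlinear system \eqref{NSF}, with no smallness assumption on the entropy. For an arbitrary $M\geqslant1$ we assume
\begin{equation}\label{Data}
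\|S_0\|_{H^8}+\|S_0\|_{L^1}\leqslant M,\qquad \|U_0\|_{H^8}+\|U_0\|_{L^1}\leqslant\epsilon,
\end{equation}
where $\epsilon>0$ is small in terms of $M$.

Our first purpose is to understand the limit flow. In Section \ref{S2} we show that the solution $W^0$ with $\kappa=0$ is global and that its entropy tends to a limit $S_\infty(x)$ (Theorem \ref{Thm0}). In Section \ref{S3} we take $S_\infty$ as the initial value of the layer $\Sigma(\tau,x)$, where $\tau=\kappa t$. The corresponding density $\varrho=e^{-\Sigma}$ solves the logarithmic diffusion equation $\varrho_\tau=\Delta\log\varrho$.

Our second and main purpose is the singular limit. In Section \ref{S4} we prove that for all small $\kappa>0$ the solution $W^\kappa$ is global and
\[
\|U^\kappa(t)-U^0(t)\|_{H^3}\leqslant C\kappa,\qquad
\|S^\kappa(t)-S^0(t)-\Sigma(\kappa t)+S_\infty\|_{H^4}\leqslant C\sqrt\kappa
\]
for all $t\geqslant0$ (Theorem \ref{ThmMain}). In Section \ref{S5} we show that the layer is necessary and that neither rate can be improved (Theorem \ref{ThmOpt}). We know of no earlier description of this limit for \eqref{NSF} in several dimensions that is uniform in time, even for small $S_0$. The global existence for $\kappa>0$ with such large data also appears to be new.

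\begin{remark}
The slow layer and the idea of a $\kappa$-dependent energy come from \cite{CIP}. Nonlinear diffusion profiles at constant pressure are known from one-dimensional viscous contact waves \cite{HMX} and low Mach number limits \cite{HWW}. We also use the compensating term of Matsumura--Nishida and Kawashima \cite{MN,Ka}, and Schonbek's Fourier splitting \cite{Sc}. The new difficulty is that the acoustic error transports a large entropy profile during a time of order $1/\kappa$. We handle it by coupling two energies of different orders through the weight $\kappa+(1+t)^{-9/8}$.
\end{remark}

\noindent\textbf{Notation:} The constants $c,C>0$, and those implicit in $\lesssim$ and $\simeq$, may depend on $\mu,\mu',\gamma,M$, but never on $t,\kappa,\epsilon$. We put
\[
\|z\|_j=\|z\|_{H^j},\qquad [z]_j=\|\nabla z\|_{H^{j-1}},\qquad \|z\|_{*j}=\|z\|_j+\|z\|_{\dot H^{-1}}.
\]
The calculus inequalities of Proposition \ref{PA1} are used throughout, often without comment.

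\section{Decay properties without heat conduction}\label{S2}

\subsection{Characteristic roots and the leading profile}
Write the system $q_t+\dv v=0$, $v_t+\gamma\nabla q=\ml Lv$ as $\partial_t(q,v)=A(q,v)$. For $|\xi|\leqslant r_0:=\sqrt\gamma/\nu$ its propagator is
\begin{equation}\label{Prop}
\begin{gathered}
e^{tA(\xi)}=e^{-\mu|\xi|^2t}\Pi_0+e^{\lambda_+t}\Pi_++e^{\lambda_-t}\Pi_-,\\
\lambda_\pm=-\tfrac\nu2|\xi|^2\pm i|\xi|\sqrt{\gamma-\tfrac{\nu^2}4|\xi|^2}.
\end{gathered}
\end{equation}
Here $\Pi_0$ projects onto the velocities orthogonal to $\xi$. The numbers $\lambda_\pm/|\xi|$ stay apart, so $\Pi_\pm$ are continuous functions of $(|\xi|,\xi/|\xi|)$ up to $|\xi|=0$. Introduce the conserved variables
\[
Z=\Big(\tfrac1\gamma(P-1)+\tfrac{\gamma-1}{2\gamma}\rho|u|^2,\ \rho u\Big).
\]
By \eqref{Data}, $\|Z_0\|_{L^1}\lesssim\epsilon$. Fix a radial $\zeta\in C_c^\infty(\{|\xi|<r_0\})$ equal to $1$ for $|\xi|\leqslant r_0/2$. Define $\bar U=(\bar p,\bar u)$ as the inverse Fourier transform of $\zeta e^{tA(\xi)}\widehat Z_0$.

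\begin{lemma}\label{LemBar}
For $i\geqslant0$ and $2\leqslant r\leqslant\infty$,
\[
\|\nabla^i\bar U(t)\|_{L^r}\leqslant C_i\,\epsilon(1+t)^{-\frac32(1-\frac1r)-\frac i2}.
\]
Moreover, for every $x$,
\[
\lim_{t\to\infty}t^{3/2}\bar u(t,x)=\mathbf d:=\tfrac23(4\pi\mu)^{-3/2}\int_{\R^3}\rho_0u_0\dd x.
\]
\end{lemma}
\begin{proof}
The bounds follow from $|e^{tA(\xi)}|\lesssim e^{-c|\xi|^2t}$ and the Hausdorff--Young inequality. For the limit, substitute $\xi=\eta/\sqrt t$ in the inversion formula. By dominated convergence, the first term of \eqref{Prop} contributes
\[
(2\pi)^{-3}\int e^{-\mu|\eta|^2}\Big(I-\frac{\eta\otimes\eta}{|\eta|^2}\Big)\dd\eta\int\rho_0u_0\dd x=\mathbf d.
\]
Up to $o(1)$, the other two terms give integrals of $e^{\pm i\sqrt{\gamma t}|\eta|}$ against fixed integrable functions. These tend to zero by the Riemann--Lebesgue lemma in $|\eta|$.
\end{proof}

\subsection{The inhomogeneous acoustic system with large coefficients}
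Given functions $W=(p,u,S)$, consider the following linear system for $Y=(q,v)$:
\begin{equation}\label{Lin}
D_tq+\dv v=g,\qquad D_tv+\gamma e^\phi\nabla q-e^{S-p}\ml Lv=f.
\end{equation}
Its dissipation at order $j$ is $\ml D_j=[q]_j^2+[v]_{j+1}^2$.

\begin{prop}\label{PropE}
Let $j\geqslant3$ and $\|W(t)\|_j\leqslant K$, and put $h=[U]_j+\|D_t\phi\|_{j-1}$. There are a functional $\ml E_j\simeq\|Y\|_j^2$ and an inner product
\[
\langle y,z\rangle_j=L\int yz\dd x+\sum_{1\leqslant|\alpha|\leqslant j}\int\partial^\alpha y\,\partial^\alpha z\dd x,\qquad L\geqslant1,
\]
such that, for any splitting $f=f_1+f_2$,
\begin{equation}\label{E1}
\ml E_j'+c\ml D_j\leqslant2\gamma\langle g,q\rangle_j+C\big(h^2\ml E_j+\|g\|_{j-1}[v]_j+\|f_1\|_j\|Y\|_j+\|f_2\|_{*j}^2\big).
\end{equation}
In particular, for any splitting $(g,f)=F_1+F_2$,
\begin{equation}\label{E2}
\ml E_j'+c\ml D_j\leqslant C\big(h^2\ml E_j+\|F_1\|_j\|Y\|_j+\|F_2\|_{*j}^2\big).
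\end{equation}
The constants, including $L$, depend on $j$ and $K$.
\end{prop}
\begin{proof}
Let $\ml R$ denote any quantity bounded by $Ch\|Y\|_j\ml D_j^{1/2}$. For $|\alpha|\leqslant j$ put
\[
A_\alpha=\int\big(\gamma|\partial^\alpha q|^2+e^{-\phi}|\partial^\alpha v|^2\big)\dd x,\qquad
B_\alpha=2\int\big(\gamma\,\partial^\alpha g\,\partial^\alpha q+e^{-\phi}\partial^\alpha f\cdot\partial^\alpha v\big)\dd x.
\]
Apply $\partial^\alpha$ to \eqref{Lin} and test with $2\gamma\partial^\alpha q$ and $2e^{-\phi}\partial^\alpha v$. The first-order acoustic terms cancel. The viscous term has the coefficient $e^{-\phi}e^{S-p}=e^{-\gamma p}$, so it contributes at most $-c\|\nabla\partial^\alpha v\|_0^2+\ml R$.

The transport terms give integrals bounded by $C\int(|\dv u|+|D_t\phi|)|\partial^\alpha Y|^2\dd x$, and these are of type $\ml R$. For $\alpha=0$ this follows from H\"older's inequality with exponents $2,3,6$; for $\alpha\neq0$ we put the first factor in $L^\infty$. By \eqref{A3}, the commutator $[\partial^\alpha,u]\cdot\nabla Y$ also contributes $\ml R$.

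The remaining commutators $[\partial^\alpha,e^\phi]\nabla q$ and $[\partial^\alpha,e^{S-p}]\ml Lv$ vanish for $\alpha=0$. Otherwise their $L^2$ norms are at most $C\ml D_j^{1/2}$. Hence
\begin{align*}
A_0'+c[v]_1^2&\leqslant B_0+\ml R,\\
\sum_{\alpha\neq0}A_\alpha'+c\|\nabla^2v\|_{j-1}^2&\leqslant\sum_{\alpha\neq0}B_\alpha+C\ml D_j^{1/2}[v]_j+\ml R.
\end{align*}

Next let $\ml I=\sum_{|\alpha|\leqslant j-1}\int\partial^\alpha(e^{-\phi}v)\cdot\nabla\partial^\alpha q\dd x$. We have
\[
\partial_t(e^{-\phi}v)+\gamma\nabla q=e^{-\gamma p}\ml Lv-u\cdot\nabla(e^{-\phi}v)-e^{-\phi}(D_t\phi)v+e^{-\phi}f.
\]
The right side is bounded in $H^{j-1}$ by $C([v]_{j+1}+h\|Y\|_j+\|f\|_{j-1})$. Also
\[
\|\dv(e^{-\phi}v)\|_{j-1}\lesssim[v]_j,\qquad\|q_t\|_{j-1}\lesssim[v]_j+[q]_j+\|g\|_{j-1}.
\]
Integrating by parts in the term that contains $q_t$, we get
\[
\ml I'+\tfrac\gamma2[q]_j^2\leqslant C[v]_{j+1}^2+C\|f\|_{j-1}[q]_j+C\|g\|_{j-1}[v]_j+\ml R.
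\]

Set $\ml E_j=LA_0+\sum_{\alpha\ne0}A_\alpha+\eta\ml I$. First choose $\eta$ so small that $\ml E_j\simeq\|Y\|_j^2$ for every fixed $L\geqslant1$ and that $C\eta[v]_{j+1}^2$ is absorbed. We then have the dissipation $c\eta\ml D_j+c(L-1)[v]_1^2$. By interpolation,
\[
C\ml D_j^{1/2}[v]_j\leqslant\tfrac12c\eta\ml D_j+C_\eta[v]_1^2,
\]
and a large $L$ absorbs the last term.

The terms containing $f$ are subadditive in $f$. They are bounded both by $C\|f\|_j\|Y\|_j$ and by $C\|f\|_{*j}\ml D_j^{1/2}$. Young's inequality now gives \eqref{E1}. The same two bounds hold for the terms containing $g$, which gives \eqref{E2}.
\end{proof}

\subsection{Global existence and the residual entropy}
\begin{theorem}\label{Thm0}
For every $M\geqslant1$ there is $\epsilon_0>0$ such that the following holds. If $\kappa=0$ and \eqref{Data} holds with $\epsilon\leqslant\epsilon_0$, then \eqref{Sys} has a unique global solution $W^0\in C([0,\infty);H^8)$. It satisfies $\|S^0(t)\|_8+\|S^0(t)\|_{L^1}\leqslant C$ and
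\begin{equation}\label{Dec}
\sup_{t\geqslant0}\,(1+t)^{\frac94}\|U^0-\bar U\|_8^2+\int_0^\infty(1+t)^{\frac94}[U^0-\bar U]_8^2\dd t\leqslant C\epsilon^2.
\end{equation}
There is $S_\infty\in H^8\cap L^1$ such that $\delta(t):=S^0(t)-S_\infty$ satisfies
\begin{equation}\label{Delta}
\|\delta(t)\|_6\leqslant C\epsilon(1+t)^{-\frac12},\qquad \sqrt t\,\delta(t)\to2\mathbf d\cdot\nabla S_\infty\ \text{ in }L^2\text{ as }t\to\infty.
\end{equation}
\end{theorem}

\begin{remark}
For small $S_0$, global existence is known from \cite{DM}. For later use, put $\omega=\|u^0\|_{W^{6,\infty}}+[u^0]_8^2$. Then \eqref{Dec}, Lemma \ref{LemBar} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Cons}
\begin{gathered}
[U^0(t)]_8\lesssim(1+t)^{-\frac98},\qquad\int_0^\infty t^2\|\nabla^2U^0\|_4^2\dd t\lesssim1,\\
\int_t^\infty\omega(s)\dd s\lesssim\epsilon(1+t)^{-\frac12}.
\end{gathered}
\end{equation}
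\end{remark}

\begin{proof}
We drop the superscript and put $Y=U-\bar U$ and
\[
\ml N(t)=\sup_{s\leqslant t}\,(1+s)^{\frac94}\|Y(s)\|_8^2+\int_0^t(1+s)^{\frac94}\ml D_8\dd s.
\]
Initially $\ml N\lesssim\epsilon^2$. We work on an interval where $\ml N\leqslant\epsilon$ and $\|S\|_8\leqslant M+1$. By Proposition \ref{PA2}, it suffices to improve these two bounds.

\medskip\noindent\underline{Part I: The entropy.} We have $\|Q\|_8\lesssim[u]_9^2$, and $\int([u]_8+[u]_9^2)\dd t\lesssim\sqrt\epsilon$ by the assumption on $\ml N$. The equation $D_tS=Q$ gives
\[
\tfrac{\mathrm d}{\mathrm dt}\|S\|_8\lesssim[u]_8\|S\|_8+[u]_9^2,\qquad
\tfrac{\mathrm d}{\mathrm dt}\|S\|_{L^1}\lesssim[u]_8\|S\|_{L^1}+[u]_9^2.
\]
Thus both norms are at most $M+C\sqrt\epsilon$, which improves the second bound.

\medskip\noindent\underline{Part II: The acoustic energy.} The function $Y$ solves \eqref{Lin} with $F_1=(Q,0)$ and
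\[
F_2=-u\cdot\nabla\bar U+\big(0,\ -\gamma(e^\phi-1)\nabla\bar p+(e^{S-p}-1)\ml L\bar u\big).
\]
Since $\|U\|_0\lesssim(1+t)^{-3/4}$, Lemma \ref{LemBar} gives
\[
\|F_2\|_{*8}\lesssim\big(\|W\|_8+\|S\|_{L^{6/5}}\big)\|\nabla\bar U\|_{W^{9,\infty}}+\|U\|_0\|\nabla\bar U\|_{W^{1,3}}\lesssim\epsilon(1+t)^{-2}.
\]
Moreover,
\[
\|F_1\|_8\|Y\|_8\lesssim\big(\epsilon^2(1+t)^{-\frac52}+\ml D_8\big)\sqrt\epsilon\,(1+t)^{-\frac98}.
\]
From $D_t\phi=\gamma Q-(\gamma-1)\dv u$ we get $h\lesssim[U]_8\lesssim(1+t)^{-9/8}$. For small $\epsilon$, \eqref{E2} therefore yields
\begin{equation}\label{Wt}
\tfrac{\mathrm d}{\mathrm dt}\big((1+t)^{\frac94}\ml E_8\big)+c(1+t)^{\frac94}\ml D_8\leqslant C(1+t)^{\frac54}\ml E_8+C\epsilon^2(1+t)^{-\frac{11}8}.
\end{equation}

\medskip\noindent\underline{Part III: Small frequencies.} Conservation of energy and momentum gives $Z_t-AZ=(G_1,G_2)$, where
\begin{align*}
G_1&=\dv\Big((\rho-P)u+\tfrac{\gamma-1}\gamma\big(\mathbb Su-\tfrac12\rho|u|^2u\big)\Big),\\
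G_2&=\ml L\big((1-\rho)u\big)-\dv(\rho u\otimes u)+\tfrac{\gamma-1}2\nabla(\rho|u|^2).
\end{align*}
Put $n(t)=\|(\rho-1)u\|_{L^1}+\|U\|_1^2$. Then
\[
n\lesssim\|S\|_{L^{6/5}}\|u\|_{L^6}+\|U\|_1^2\lesssim\epsilon(1+t)^{-\frac54}+\ml D_8^{1/2},
\]
so that $\int_0^tn\dd s\lesssim\epsilon+\ml N(t)^{1/2}$. We also have $\|U-Z\|_{L^1}\lesssim n$. By Duhamel's formula, for $|\xi|\leqslant r_0/2$,
\[
|\widehat Y(t,\xi)|\lesssim n(t)+|\xi|\big(\epsilon+\ml N(t)^{1/2}\big).
\]
Splitting the frequencies at a radius $R\leqslant r_0/2$, we obtain
\[
\ml E_8\lesssim(R^{-2}+R^3)\ml D_8+R^5(\epsilon^2+\ml N)+R^3\epsilon^2(1+t)^{-\frac52}.
\]
Take $R^2=L_1/(1+t)$ with $L_1$ large, and then $t\geqslant t_0$ with $t_0$ large. The terms containing $\ml D_8$ are absorbed in \eqref{Wt}, and its right side is replaced by $C(1+t)^{-5/4}(\epsilon^2+\ml N)$. For $t\leqslant t_0$ this bound on the right side is immediate. Integration and Gronwall's lemma give $\ml N\lesssim\epsilon^2$. This proves global existence and \eqref{Dec}.

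\medskip\noindent\underline{Part IV: The limit of the entropy.} We have $\|S_t\|_6\lesssim\omega$. By \eqref{Cons}, $S(t)$ converges in $H^6$ at the stated rate, and the limit lies in $H^8\cap L^1$ by lower semicontinuity. Furthermore, by \eqref{Dec},
\[
\delta(t)=\int_t^\infty(u\cdot\nabla S-Q)\dd s=\int_t^\infty\bar u\cdot\nabla S\dd s+O(t^{-\frac58})\quad\text{in }L^2.
\]
Lemma \ref{LemBar} and dominated convergence show that $s^{3/2}\bar u\cdot\nabla S\to\mathbf d\cdot\nabla S_\infty$ in $L^2$. This proves \eqref{Delta}.
\end{proof}

\section{Profiles for small thermal diffusivity}\label{S3}

\subsection{Formal derivation of the layer}
For $t\sim1/\kappa$ we look for $S\approx\Sigma(\kappa t,x)$, with $p$ and $u$ of order $\kappa$. To leading order, the first two equations of \eqref{Sys} become the Stokes system
\[
\dv u=\kappa\Delta e^\Sigma,\qquad\gamma\nabla p=\ml Lu.
\]
Its decaying solution is $u=\kappa\nabla e^\Sigma$, $p=\frac{\kappa\nu}\gamma\Delta e^\Sigma$. Inserting this in the third equation, and matching with the large-time limit of $W^0$, we find
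\begin{equation}\label{Layer}
\Sigma_\tau=e^\Sigma\Delta\Sigma,\qquad\Sigma(0)=S_\infty.
\end{equation}
This computation serves only to motivate the definitions below.

\subsection{Estimates for the layer}
\begin{prop}\label{PropL}
Problem \eqref{Layer} has a unique global solution $\Sigma\in C([0,\infty);H^8)$, and
\begin{gather*}
\|\Sigma(\tau)\|_{L^1}\lesssim1,\qquad\|\Sigma(\tau)\|_0\lesssim(1+\tau)^{-\frac34},\qquad[\Sigma(\tau)]_8\lesssim(1+\tau)^{-\frac54},\\
\|\Sigma(\tau)-S_\infty\|_6+\|\Sigma(\tau)-S_\infty\|_{L^{3/2}}\lesssim\tau.
\end{gather*}
\end{prop}
\begin{proof}
Local existence and uniqueness are classical, and the maximum principle bounds $\|\Sigma\|_{L^\infty}$. Hence $z=e^{-\Sigma}-1$ solves the uniformly parabolic equation $z_\tau=\dv(e^\Sigma\nabla z)$. Nash's estimates \cite{Na} for such equations give
\[
\|z(\tau)\|_{L^r}\lesssim(1+\tau)^{-\frac32(1-\frac1r)},\qquad r=1,2,\infty,
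\]
and the same bounds hold for $\Sigma$.

The De Giorgi--Nash estimate bounds a H\"older norm of $z$, and hence of the coefficient $e^\Sigma$. Schauder's estimate then bounds $\|\Sigma\|_{C^2}$ on bounded time intervals; see \cite[Chapters III and IV]{LSU}. Since
\[
\tfrac{\mathrm d}{\mathrm d\tau}\|\Sigma\|_8^2\lesssim(1+\|\Sigma\|_{C^2})^2\|\Sigma\|_8^2,
\]
the solution is global, and it is bounded in $H^8$ on bounded intervals in terms of $M$.

For large $\tau$, write $\Sigma_\tau-\Delta\Sigma=(e^\Sigma-1)\Delta\Sigma$. The Gagliardo--Nirenberg inequality gives
\[
\|\nabla^{j-1}((e^\Sigma-1)\Delta\Sigma)\|_0\lesssim\|\Sigma\|_{L^\infty}\|\nabla^{j+1}\Sigma\|_0.
\]
So there is $\tau_0=\tau_0(M)$ such that
\[
\tfrac{\mathrm d}{\mathrm d\tau}\|\nabla^j\Sigma\|_0^2+\|\nabla^{j+1}\Sigma\|_0^2\leqslant0\qquad(1\leqslant j\leqslant8,\ \tau\geqslant\tau_0).
\]
The energy identity for $z$ gives $\int_\tau^\infty\|\nabla\Sigma\|_0^2\lesssim\tau^{-3/2}$. If $\int_\tau^\infty\|\nabla^j\Sigma\|_0^2\lesssim\tau^{-1/2-j}$, then monotonicity gives $\|\nabla^j\Sigma\|_0^2\lesssim\tau^{-3/2-j}$, and integration gives the same hypothesis for $j+1$. The bound for $[\Sigma]_8$ follows by induction.

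Finally, $\|\Sigma_\tau\|_6\lesssim1$, and $\|\Sigma_\tau\|_{L^{3/2}}\lesssim\|\Sigma\|_{L^1}^{1/3}\|\nabla^3\Sigma\|_0^{2/3}\lesssim1$.
\end{proof}

\subsection{The approximate solution}
From now on $\kappa>0$, and $\Sigma$ is evaluated at $\tau=\kappa t$. With $\chi=e^{-\kappa t}$ we define $W^a=(p^a,u^a,S^a)$ by
\[
S^a=\Sigma+\chi\delta,\qquad\Theta=e^{S^a},\qquad u^a=u^0+\kappa\nabla\Theta,\qquad p^a=p^0+\tfrac{\kappa\nu}\gamma\Delta\Theta.
\]
Note that $S^a(0)=S_0$. The quantities $\phi^a$, $Q^a$ are formed from $W^a$ as in \eqref{Sys}, and $Q^0=e^{-\gamma p^0}\Phi(\nabla u^0)$. Put
\[
m(t)=(1+t)^{-\frac98}+\kappa(1+\kappa t)^{-\frac54},\qquad w(t)=(1+t)^{-\frac98}+\kappa.
\]
Then $\int_0^\infty m\dd t\lesssim1$, $m\leqslant w\leqslant2$ and $w'\leqslant0$. By Theorem \ref{Thm0} and Proposition \ref{PropL},
\begin{equation}\label{Wa}
\begin{gathered}
\|S^a\|_8+\|U^a\|_6\lesssim1,\qquad\|U^a-U^0\|_6\lesssim\kappa,\\
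[U^0]_8+[U^a]_6+\kappa[S^a]_8+\|\partial_tS^a\|_6\lesssim m.
\end{gathered}
\end{equation}
For the last term we used $\partial_tS^a=\kappa e^\Sigma\Delta\Sigma-\kappa\chi\delta+\chi\partial_tS^0$ and $\|\partial_tS^0\|_6\lesssim[u^0]_8$.

Let $r_p,r_u,r_S$ be the residuals, left side minus right side, obtained by inserting $W^a$ in the three equations of \eqref{Sys}.

\begin{prop}\label{PropR}
We have $r_u=r_1+r_2$, where
\[
\|r_p\|_4+\|r_1\|_4\lesssim\kappa m,\qquad\int_0^\infty\|r_2\|_{*4}^2\dd t\lesssim\kappa^2,\qquad\int_0^\infty\sqrt w\,\|r_S\|_4\dd t\lesssim\kappa.
\]
\end{prop}
\begin{proof}
Let $r_Q=Q^a-Q^0-\kappa\Delta\Theta$, that is,
\begin{align*}
r_Q={}&\kappa e^{-\gamma p^a}\Delta\big(\Theta(e^{(\gamma-1)p^a}-1)\big)+\kappa(e^{-\gamma p^a}-1)\Delta\Theta\\
&+e^{-\gamma p^a}\Phi(\nabla u^a)-e^{-\gamma p^0}\Phi(\nabla u^0).
\end{align*}
By \eqref{A2} and \eqref{Wa},
\[
\|r_Q\|_4+\|u^a\cdot\nabla U^a-u^0\cdot\nabla U^0\|_4+\kappa\|\partial_t\Theta\|_6\lesssim\kappa m.
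\]
Since $\dv(u^a-u^0)=\kappa\Delta\Theta$, we have
\[
r_p=\tfrac{\kappa\nu}\gamma\Delta\partial_t\Theta+u^a\cdot\nabla p^a-u^0\cdot\nabla p^0-r_Q,
\]
and the bound for $r_p$ follows.

Put $\ml M(U)=\gamma e^{(\gamma-1)p}\nabla p-e^{-p}\ml Lu$. The momentum equation reads $D_tu+e^S\ml M(U)=0$. Hence $r_u=r_1+r_2$ with
\begin{align*}
r_1&=\kappa\nabla\partial_t\Theta+u^a\cdot\nabla u^a-u^0\cdot\nabla u^0+\Theta\big(\ml M(U^a)-\ml M(U^0)\big),\\
r_2&=(e^{S^a}-e^{S^0})\ml M(U^0).
\end{align*}
The linear part of $\ml M(U^a)-\ml M(U^0)$ is $\kappa\nu\nabla\Delta\Theta-\kappa\ml L\nabla\Theta=0$. The rest is bounded in $H^4$ by $C([U^a]_6+[U^0]_6)[U^a-U^0]_6\lesssim\kappa m$. This proves the bound for $r_1$.

Next, $S^a-S^0=\Sigma-S_\infty-(1-\chi)\delta$ is $O(\kappa t)$ in $H^4\cap L^{3/2}$. Using $L^{3/2}\cdot L^6\subset L^{6/5}$, we get
\[
\|r_2\|_{*4}\lesssim\kappa t\,[\ml M(U^0)]_4\lesssim\kappa t\|\nabla^2U^0\|_4,
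\]
and \eqref{Cons} gives the bound for $r_2$.

Finally, $\Delta\Theta-\nabla\Theta\cdot\nabla S^a=\Theta\Delta S^a$ and $S^a-\chi S^0=\Sigma-\chi S_\infty$. Therefore
\[
r_S=\kappa(e^\Sigma\Delta\Sigma-e^{S^a}\Delta S^a)-\kappa\chi\delta+u^0\cdot\nabla(\Sigma-\chi S_\infty)-(1-\chi)Q^0-r_Q,
\]
and so
\[
\|r_S\|_4\lesssim\kappa e^{-\kappa t}(1+t)^{-\frac12}+\min\{1,\kappa t\}\,\omega+\kappa m.
\]
Multiply by $\sqrt w\leqslant(1+t)^{-9/16}+\sqrt\kappa$ and integrate. The first and third terms give $O(\kappa)$. For the second, \eqref{Cons} implies
\begin{gather*}
\int_0^\infty(1+t)^{\frac7{16}}\omega\dd t\lesssim1,\\
\int_0^\infty\min\{1,\kappa t\}\,\omega\dd t=\kappa\int_0^{1/\kappa}\!\!\int_s^\infty\omega\dd t\dd s\lesssim\sqrt\kappa.
\end{gather*}
Thus it also gives $O(\kappa)$.
\end{proof}

\section{The singular limit for all times}\label{S4}

\begin{theorem}\label{ThmMain}
For every $M\geqslant1$ there are $\epsilon_0,\kappa_0>0$ such that the following holds. If \eqref{Data} holds with $\epsilon\leqslant\epsilon_0$, and $0<\kappa\leqslant\kappa_0$, then \eqref{Sys} has a unique global solution $W^\kappa\in C([0,\infty);H^8)$. It satisfies
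\begin{align}
\sup_{t\geqslant0}\|U^\kappa(t)-U^0(t)\|_{H^3}&\leqslant C\k\relax\kappa,\label{R1}\\
\sup_{t\geqslant0}\|S^\kappa(t)-S^0(t)-\Sigma(\kappa t)+S_\infty\|_{H^4}&\leqslant C\sqrt\kappa,\label{R2}
\end{align}
and $\|W^\kappa(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
The theorem covers, for instance, a gas that is initially at rest and at constant pressure, with an arbitrary smooth localized hot spot. In general, \eqref{R1}, \eqref{R2} and Theorem \ref{Thm0} show that the density follows the logarithmic diffusion $\varrho=e^{-\Sigma}$:
\[
\|\rho^\kappa(t)-\varrho(\kappa t)\|_{H^3}\lesssim\sqrt\kappa+\epsilon(1+t)^{-\frac12}.
\]
If $S_\infty\neq0$, the limits $\kappa\downarrow0$ and $t\to\infty$ do not commute.
\end{remark}

\subsection{Strategy of the proof}
We write $W=W^\kappa$ and
\[
\widetilde W=W-W^a=(q,v,\sigma),\qquad Y=(q,v),\qquad\psi=\phi-\phi^a=\sigma+(\gamma-1)q.
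\]
Two energies are used. The acoustic energy $\ml E_3$ measures $Y$ in $H^3$ and treats heat conduction as a source. A second energy $\ml F$ measures $\widetilde W$ in $H^4$. In it heat conduction has a good sign, and its dissipation is
\[
\ml G=\ml D_4+\kappa[\psi]_5^2.
\]
The source in the first estimate costs $\kappa\ml G$, and the transport of $S^a$ by $v$ in the second is controlled by $\ml D_3$. The combination $\ml E_3+\Lambda w\ml F$, with a large constant $\Lambda$, closes both.

We work on an interval where
\begin{equation}\label{Boot}
\|\widetilde W(t)\|_4^2+\int_0^t\ml G\dd s\leqslant1.
\end{equation}
This holds initially because $\|\widetilde W(0)\|_4\lesssim\kappa$. On this interval $\|W\|_4\leqslant K(M)$, so Proposition \ref{PropE} applies for $j=3,4$.

\subsection{Estimates of the source terms}
The error $Y$ solves \eqref{Lin} with
\begin{align*}
g&=\widetilde Q-v\cdot\nabla p^a-r_p,\\
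f&=-v\cdot\nabla u^a-\gamma(e^\phi-e^{\phi^a})\nabla p^a+(e^{S-p}-e^{S^a-p^a})\ml Lu^a-r_1-r_2,
\end{align*}
where $\widetilde Q=Q-Q^a$. The entropy error solves
\begin{equation}\label{Sig}
D_t\sigma=\widetilde Q-v\cdot\nabla S^a-r_S.
\end{equation}
A direct computation gives $\widetilde Q=\kappa Q_1+Q_2+Q_3$, with
\begin{align*}
Q_1&=e^{S-p}\big(\Delta\psi+\nabla(2\phi^a+\psi)\cdot\nabla\psi\big),\\
Q_2&=e^{-\gamma p}\big(\Phi(\nabla u)-\Phi(\nabla u^a)\big),\\
Q_3&=\kappa(e^{\psi-\gamma p}-e^{-\gamma p^a})\Delta e^{\phi^a}+(e^{-\gamma p}-e^{-\gamma p^a})\Phi(\nabla u^a).
\end{align*}
Let $B$ stand for $Q_3$, for $v\cdot\nabla p^a$, or for any of the first three terms of $f$. Each of these is a sum of products of a factor that is $O(\|\widetilde W\|_4)$ in $H^4$ and a factor that is $O(m)$ in $H^4$. Thus, by \eqref{Wa} and Proposition \ref{PA1},
\begin{equation}\label{Src}
\begin{gathered}
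\|B\|_{*4}\lesssim m\|\widetilde W\|_4,\qquad\|Q_1\|_{*3}\lesssim[\psi]_5,\\
\|Q_2\|_i\lesssim(m+[v]_4)[v]_{i+1}\quad(i=3,4).
\end{gathered}
\end{equation}
Since $D_t\phi=\gamma(Q^a+\widetilde Q)-(\gamma-1)\dv u$ and $\|Q^a\|_3\lesssim m$, we also have
\[
h^2\lesssim m+\ml G\qquad(j=3,4).
\]

Put $b=[W^a]_6+[\widetilde W]_4$. Then $b\lesssim1$ and $\kappa[W^a]_6\lesssim m$. Also $\kappa[\widetilde W]_4^2\lesssim\ml G$, because $\sigma=\psi-(\gamma-1)q$. Hence
\begin{equation}\label{wb}
\kappa b^2\leqslant wb^2\lesssim m+\ml G.
\end{equation}

\subsection{The two energy estimates}
Define
\[
\ml F=(\gamma-1)\ml E_4+\gamma\langle\sigma,\sigma\rangle_4\simeq\|\widetilde W\|_4^2.
\]

\noindent\underline{Part I: The acoustic energy.} Apply \eqref{E2} with $j=3$. We put $Q_2,r_p,r_1$ in $F_1$, and $\kappa Q_1,B,r_2$ in $F_2$. For every $\eta>0$,
\[
\|Q_2\|_3\|Y\|_3\leqslant\eta\ml D_3+C_\eta(m+\ml G)\ml E_3.
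\]
Therefore \eqref{Src} and Proposition \ref{PropR} give
\begin{equation}\label{Fast}
\ml E_3'+c\ml D_3\leqslant C\big((m+\ml G)\ml E_3+\kappa\ml G+m^2\ml F+\kappa m\ml E_3^{1/2}+\|r_2\|_{*4}^2\big).
\end{equation}

\noindent\underline{Part II: The full energy.} Differentiate \eqref{Sig} up to four times. The transport terms and their commutators are estimated as in the proof of Proposition \ref{PropE}. With $[u]_4\lesssim m+[v]_4$ we get
\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}\langle\sigma,\sigma\rangle_4&\leqslant2\langle\widetilde Q,\sigma\rangle_4+C\big([u]_4[\sigma]_4+[v]_4[S^a]_5+\|r_S\|_4\big)\|\sigma\|_4\\
&\leqslant2\langle\widetilde Q,\sigma\rangle_4+Cm\ml F+C\big(b\ml D_3^{1/2}+\|r_S\|_4\big)\ml F^{1/2}.
\end{align*}
Multiply by $\gamma$ and add $\gamma-1$ times \eqref{E1}, with $j=4$ and $f_2=-r_2$. The two pairings with $\widetilde Q$ combine into $2\gamma\langle\widetilde Q,\psi\rangle_4$. Thus
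\begin{align*}
\ml F'+c\ml D_4\leqslant{}&2\gamma\langle\widetilde Q,\psi\rangle_4+C\|g\|_3[v]_4+C(m+\ml G)\ml F\\
&+C\big(b\ml D_3^{1/2}+\kappa m+\|r_S\|_4\big)\ml F^{1/2}+C\|r_2\|_{*4}^2.
\end{align*}

It remains to estimate the first two terms on the right. We have
\[
[e^{S-p}]_4\lesssim b,\qquad\|\nabla(2\phi^a+\psi)\cdot\nabla\psi\|_4\lesssim b[\psi]_5.
\]
Integration by parts, \eqref{A3} and \eqref{wb} then give
\[
\kappa\langle Q_1,\psi\rangle_4\leqslant-c\kappa[\psi]_5^2+C\kappa b[\psi]_5\|\psi\|_4\leqslant-\tfrac c2\kappa[\psi]_5^2+C(m+\ml G)\ml F.
\]
By \eqref{Src}, and since $[v]_4^2\lesssim\min\{\ml F,\ml G\}$, for every $\eta>0$,
\begin{align*}
|\langle Q_2+Q_3,\psi\rangle_4|&\leqslant\eta\ml G+C_\eta(m+\ml G)\ml F,\\
\|g\|_3[v]_4&\leqslant(C\sqrt\kappa+\eta)\ml G+C_\eta(m+\ml G)\ml F+C\kappa m\ml F^{1/2}.
\end{align*}
For small $\eta$ and $\kappa_0$ we conclude that
\begin{equation}\label{Full}
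\ml F'+c\ml G\leqslant C\Big((m+\ml G)\ml F+\big(b\ml D_3^{1/2}+\kappa m+\|r_S\|_4\big)\ml F^{1/2}+\|r_2\|_{*4}^2\Big).
\end{equation}

\subsection{Proof of Theorem \ref{ThmMain}}
Let $\ml H=\ml E_3+\Lambda w\ml F$, and add $\Lambda w$ times \eqref{Full} to \eqref{Fast}. The term $\Lambda w'\ml F$ is nonpositive. Three terms couple the two inequalities.
\begin{itemize}
\item Since $w\geqslant\kappa$, the term $C\kappa\ml G$ in \eqref{Fast} is absorbed by $c\Lambda w\ml G$ for a large constant $\Lambda$, which we now fix.
\item Since $m\leqslant w$, we have $m^2\ml F\lesssim m\ml H$.
\item By \eqref{wb},
\[
C\Lambda wb\,\ml D_3^{1/2}\ml F^{1/2}\leqslant\tfrac c2\ml D_3+C(wb^2)w\ml F\leqslant\tfrac c2\ml D_3+C(m+\ml G)\ml H.
\]
\end{itemize}
Consequently,
\[
\ml H'+c(\ml D_3+w\ml G)\leqslant C(m+\ml G)\ml H+C\big(\kappa m+\sqrt w\,\|r_S\|_4\big)\ml H^{1/2}+C\|r_2\|_{*4}^2.
\]
We have $\ml H(0)\lesssim\kappa^2$, and $\int_0^t(m+\ml G)\dd s\lesssim1$ by \eqref{Boot}. Gronwall's lemma and Proposition \ref{PropR} give $\ml H+\int_0^t(\ml D_3+w\ml G)\dd s\lesssim\kappa^2$. Since $w\geqslant\kappa$, this implies
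\begin{equation}\label{Final}
\|Y(t)\|_3^2+\int_0^t\ml D_3\dd s\lesssim\kappa^2,\qquad\|\widetilde W(t)\|_4^2+\int_0^t\ml G\dd s\lesssim\kappa.
\end{equation}
For small $\kappa_0$ this improves \eqref{Boot}. By Proposition \ref{PA2} the solution is global, and \eqref{Final} holds for all $t$.

Now \eqref{R1} follows from \eqref{Final} and \eqref{Wa}. For \eqref{R2}, note that
\[
S^\kappa-S^0-\Sigma+S_\infty=\sigma-(1-\chi)\delta,
\]
and that $(1-\chi)\|\delta\|_4\lesssim\min\{1,\kappa t\}(1+t)^{-1/2}\leqslant\sqrt\kappa$.

Finally, fix $\kappa$. By \eqref{wb}, $[W]_2^2$ is integrable in time. It is also Lipschitz in time, because \eqref{Sys} bounds $\partial_tW$ in $H^2$. Hence $\|W\|_{L^\infty}\lesssim[W]_2\to0$. \qed

\section{Optimality of the rates}\label{S5}

\begin{theorem}\label{ThmOpt}
In the setting of Theorem \ref{ThmMain}, assume $S_\infty\neq0$. Then
\begin{align}
&\liminf_{\kappa\downarrow0}\ \sup_{t\geqslant0}\|S^\kappa(t)-S^0(t)\|_{L^2}\geqslant\|S_\infty\|_{L^2},\label{O1}\\
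&\liminf_{\kappa\downarrow0}\ \kappa^{-1}\sup_{t\geqslant0}\|u^\kappa(t)-u^0(t)\|_{H^1}>0.\label{O2}
\end{align}
If in addition $\int\rho_0u_0\dd x\neq0$, then
\begin{equation}\label{O3}
\liminf_{\kappa\downarrow0}\ \kappa^{-1/2}\sup_{t\geqslant0}\|S^\kappa(t)-S^0(t)-\Sigma(\kappa t)+S_\infty\|_{L^2}>0.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{Delta} at $t=0$, the condition $S_\infty\neq0$ holds as soon as $\|S_0\|_{L^2}>C\epsilon$. The rate $\sqrt\kappa$ has a simple origin. The total momentum produces a drift with velocity $\mathbf d\,t^{-3/2}$, and the displacement still to come at time $1/\kappa$ is of order $\sqrt\kappa$.
\end{remark}

\begin{proof}
Inequality \eqref{O1} follows from \eqref{R2}, since $\|\Sigma(\tau)\|_0\to0$ as $\tau\to\infty$.

For the rest, we regard all functions as functions of $(\tau,x)$, with $\tau=\kappa t$ in a compact interval $J\subset(0,\infty)$. Constants may now depend on $J$. By \eqref{Cons}, \eqref{Delta} and \eqref{Final}, on $J$,
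\begin{equation}\label{Slow}
\begin{gathered}
\|U^\kappa\|_{L^\infty}+[U^\kappa]_3\lesssim\kappa,\qquad\|S^\kappa-\Sigma\|_4+\|S^a-\Sigma\|_4\lesssim\sqrt\kappa,\\
\int_J\|\nabla v\|_0^2\dd\tau\lesssim\kappa^3.
\end{gathered}
\end{equation}
Hence $\kappa^{-1}(u^\kappa-u^0)=\nabla\Theta+\kappa^{-1}v$ tends to $\nabla e^\Sigma$ in $L^2(J;\dot H^1)$. This limit is nonzero if $J$ is close to $0$, which proves \eqref{O2}.

\medskip\noindent\underline{Part I: The velocity on the slow scale.} Drop the superscript $\kappa$ and put
\[
V=u-\kappa\nabla e^S,\qquad R=Q-\kappa\Delta e^S.
\]
By \eqref{Slow}, $\|R\|_0\lesssim\kappa[p]_2+[u]_2^2\lesssim\kappa^2$. From \eqref{Sys} and \eqref{NSF} we obtain
\begin{align}
\kappa S_\tau+V\cdot\nabla S&=\kappa e^S\Delta S+R,\label{SV}\\
\dv V&=R-\kappa p_\tau-u\cdot\nabla p,\notag\\
\mu\Delta\curl V&=\curl\big(\kappa(\rho u)_\tau+\dv(\rho u\otimes u)\big).\notag
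\end{align}
The right sides of the last two equations are $O(\kappa^2)$ in the sense of distributions. Moreover,
\[
V-\bar u=(u^0-\bar u)+v+\kappa\nabla(\Theta-e^S).
\]
By \eqref{Dec} and \eqref{Slow}, $\kappa^{-3/2}(V-\bar u)$ is bounded in $L^2(J;\dot H^1)\subset L^2(J;L^6)$.

Since $\|\nabla\bar u\|_{L^\infty}\lesssim\kappa^2$, any weak limit $V_*$ of this family satisfies $\dv V_*=0$ and $\Delta\curl V_*=0$. Thus $\Delta^2V_*=0$, and $V_*=0$ because it lies in $L^6$ for almost every $\tau$. With Lemma \ref{LemBar} we conclude that
\begin{equation}\label{Vlim}
\kappa^{-3/2}V\rightharpoonup\tau^{-3/2}\mathbf d\quad\text{weakly in }L^2_{\mathrm{loc}}.
\end{equation}

\medskip\noindent\underline{Part II: The contradiction.} Suppose that the quantity in \eqref{O3} tends to zero along a sequence $\kappa\downarrow0$. Put
\[
X^\kappa=\kappa^{-1/2}(S-\Sigma),\qquad E=\mathbf d\cdot\nabla S_\infty.
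\]
By \eqref{Slow}, $X^\kappa$ is bounded in $L^\infty(J;H^4)$. By our supposition and \eqref{Delta}, it converges in $L^\infty(J;L^2)$ to $X=2\tau^{-1/2}E$. From \eqref{SV} and \eqref{Layer},
\[
X^\kappa_\tau+\kappa^{-3/2}V\cdot\nabla S=e^S\Delta X^\kappa+\kappa^{-1/2}(e^S-e^\Sigma)\Delta\Sigma+\kappa^{-3/2}R.
\]
Since $S-\Sigma\to0$ in $L^\infty(J;H^4)$, we may use \eqref{Vlim} to pass to the limit:
\[
X_\tau+\tau^{-3/2}\mathbf d\cdot\nabla\Sigma=e^\Sigma(\Delta X+X\Delta\Sigma).
\]
The interval $J$ is arbitrary. Inserting the formula for $X$ gives
\[
\mathbf d\cdot\nabla\Sigma(\tau)-E=2\tau e^{\Sigma(\tau)}\big(\Delta E+E\Delta\Sigma(\tau)\big)\qquad\text{for all }\tau>0.
\]
Divide by $\tau$ and let $\tau\to\infty$. By Proposition \ref{PropL} we get $\Delta E=0$, hence $E=0$. So $S_\infty\in L^2$ is constant along the direction $\mathbf d\neq0$. This forces $S_\infty=0$, a contradiction.
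\end{proof}

\section{Concluding remarks}
The smallness of $U_0$ enters only through Theorem \ref{Thm0}. The proof of Theorem \ref{ThmMain} applies to any global solution with $\kappa=0$ that is bounded in $H^8$, has entropy bounded in $L^1$, and satisfies \eqref{Cons} with some constants.

We have not treated two space dimensions. There the linear drift produced by the total momentum decays only like $t^{-1}$, so we expect that the layer has to be described in a moving frame. We also leave open whether the rate in \eqref{R2} improves when the total momentum vanishes.

\appendix
\section{Tools from analysis}
The following statements are standard consequences of the Sobolev, Gagliardo--Nirenberg and Moser inequalities; see \cite{Ni} and \cite[Chapter 2]{Ma}.

\begin{prop}\label{PA1}
For functions in the Sobolev spaces on $\R^3$,
\begin{gather*}
\|z\|_{L^6}\lesssim[z]_1,\qquad\|z\|_{L^\infty}\lesssim[z]_2,\qquad\|z\|_{\dot H^{-1}}\lesssim\|z\|_{L^{6/5}},\\
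\|yz\|_{L^{6/5}}\lesssim\|y\|_0\|z\|_1,\qquad\|\nabla^2z\|_{L^{3/2}}\lesssim\|z\|_{L^1}^{1/3}\|\nabla^3z\|_0^{2/3}.
\end{gather*}
For $j\geqslant2$,
\begin{equation}\label{A2}
\|yz\|_j\lesssim\|y\|_{L^\infty}\|z\|_j+[y]_j\|z\|_{L^\infty}\lesssim[y]_j\|z\|_j,\qquad[yz]_j\lesssim[y]_j[z]_j.
\end{equation}
For $j\geqslant3$ and $|\alpha|\leqslant j$,
\begin{equation}\label{A3}
\|[\partial^\alpha,y]z\|_0\lesssim\|\nabla y\|_{L^\infty}\|z\|_{j-1}+[y]_j\|z\|_{L^\infty}\lesssim[y]_j\|z\|_{j-1}.
\end{equation}
Let $F$ be smooth, $j\geqslant2$, and $\|y\|_j,\|y'\|_j\leqslant K$. Then multiplication by $F(y)$ is bounded for $\|\cdot\|_i$ $(0\leqslant i\leqslant j)$, for $[\,\cdot\,]_j$ and on $\dot H^{-1}$. Moreover,
\[
\|F(y)-F(y')\|_j\lesssim\|y-y'\|_j,\qquad[F(y)-F(y')]_j\lesssim[y-y']_j.
\]
These last constants depend on $F$ and $K$.
\end{prop}

\begin{prop}\label{PA2}
Let $\kappa\geqslant0$ and $W_0\in H^8$. Then \eqref{Sys} has a unique maximal solution $W\in C([0,T^*);H^8)$ with $u\in L^2_{\mathrm{loc}}([0,T^*);H^9)$. If $T^*<\infty$, then $\|W(t)\|_4$ is unbounded on $[0,T^*)$.
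\end{prop}
Existence and uniqueness belong to the local theory of symmetric hyperbolic--parabolic systems \cite[Chapter II]{Ka}. For the continuation criterion, use the variables $(\log\rho,u,\phi)$. The first inequalities in \eqref{A2} and \eqref{A3} show that their squared $H^8$ norm grows at most exponentially while $\|W\|_4$ is bounded. Energy computations at the highest order are justified by Friedrichs mollifiers.

\end{document}
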